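# Darboux and Calapso transforms at an arbitrary singularity of the polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs determined the limiting behaviour of Darboux and Calapso transforms of a polarized curve in $S^n$ at poles of order one and two of the polarization. We remove every assumption on the singularity. Convergence of Darboux transforms is characterized by one scalar Sturm–Liouville equation. So is convergence of Calapso transforms, unless the curve has a vertex of infinite order at the singularity; in that case every continuum occurs as a limit set. In particular we settle poles of all orders, and find two types of behaviour that do not occur at poles.

## 1. Setting and results

Let $n\ge2$, and view $S^n$ as the projectivized light cone of $\mathbb R^{n+1,1}$. Null vectors are taken nonzero and future directed, and $(v\wedge w)a=\langle v,a\rangle w-\langle w,a\rangle v$.

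Let $[c]:[0,b]\to S^n$ be a smooth immersion, with lift normalized by $\langle c',c'\rangle=1$. Let $Q=q\,dt^2$ be a polarization on $(0,b]$, that is, $q$ is smooth and nowhere zero there. **Nothing is assumed about $q$ at $0$.** For $\lambda\neq0$ define
$$\Gamma'=\lambda q\,\Gamma\,(c\wedge c'),\qquad \Gamma(b)=\mathrm{id}.$$
As in [1, 4], the *Calapso transform* is $[C]=[\Gamma c]$, and the *Darboux transform* with initial point $[a]\in S^n$ is $\hat c_a=[\Gamma^{-1}a]$. Another normalization of $\Gamma$ moves $[C]$ by a Möbius map and relabels the $\hat c_a$. Unless stated otherwise, limits and limit sets refer to $t\downarrow0$, and integrals are over $(0,b]$.

### Previous results

Fuchs [4, 5] proved the following.

* At a pole of order one, $[C]$ converges and every $\hat c_a$ converges to $[c(0)]$.
* At a pole of order two, normalized to $Q=dt^2/t^2$, the same holds for $\lambda\le\frac12$. For $\lambda>\frac12$, $[C]$ has a limit circle $\mathcal L$. If $[a]\notin\mathcal L$, then $\hat c_a\to[c(0)]$. Otherwise $\hat c_a$ winds onto the curvature circle of $[c]$ at $0$.

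In [6] he treated isothermic surfaces, again at poles of order at most two. I know of no work on these transforms at other singularities of the polarization.

### The scalar equation

Put $p=\frac14\langle c'',c''\rangle$ and $\bar c=c''+2pc$. Then $\bar c$ is null and $\langle c,\bar c\rangle=-1$. Let $N_1,\dots,N_{n-1}$ be a parallel orthonormal frame of $\operatorname{span}(c,c',c'')^\perp$. Then
$$N_i'=-\kappa_ic,\qquad \bar c'=-2pc'-\sum\kappa_iN_i$$
for a smooth $\kappa:[0,b]\to\mathbb R^{n-1}$.

For a unit speed curve in $\mathbb R^n$, $-\kappa$ is the normal derivative of the curvature vector, so its zeros are the vertices. We say that $c$ has *finite type* $m\ge0$ if $\kappa$ vanishes to order exactly $m$ at $0$. Every real analytic curve other than a circular arc has finite type.

Consider
$$u''+Vu=0,\qquad V=p+P,\quad P=\tfrac12\lambda q. \tag{E}$$
This equation is *oscillatory* if its solutions have zeros accumulating at $0$. Fix solutions $u_1,u_2$ with Wronskian $1$, and put
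$$u=(u_1,u_2)^{\mathsf T},\qquad R=|u|^2 .$$
The conditions on $R$ below do not depend on this choice.

If $q$ is integrable, $\Gamma$ converges in the Lorentz group. Then all transforms converge, and exactly one $\hat c_a$ tends to $[c(0)]$. The remaining case is as follows.

**Theorem A (Darboux transforms).** *Suppose $\int|q|=\infty$.*

1. *If (E) is nonoscillatory, every $\hat c_a$ converges to $[c(0)]$.*
2. *If (E) is oscillatory and $R\to0$, the limit set of $[C]$ is a circle $\mathcal L$. If $[a]\notin\mathcal L$, then $\hat c_a\to[c(0)]$. If $[a]\in\mathcal L$, the limit set of $\hat c_a$ contains the curvature circle at $0$.*
3. *If (E) is oscillatory and $R\not\to0$, no $\hat c_a$ converges.*

*The limit set of every nonconvergent $\hat c_a$ is a union of circles tangent to $[c]$ at $[c(0)]$.*

**Theorem B (Calapso transforms).**

1. *If (E) is nonoscillatory, $[C]$ converges.*
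2. *If (E) is oscillatory and $\int|\kappa|R<\infty$, the limit set of $[C]$ is a circle $\mathcal L$, and $\operatorname{dist}([C(t)],\mathcal L)=O(\int_0^t|\kappa|R)$.*
3. *If $c$ has finite type and $\int|\kappa|R=\infty$, then $[C]$ converges.*

Thus, if $0$ is not a vertex, $[C]$ has a limit circle exactly when (E) is oscillatory and in Weyl's limit circle case. For curves of finite type and nonintegrable $q$, the classification reads:

| Equation (E) | Limit set of $[C]$ | Convergent $\hat c_a$ |
|---|---|---|
| nonoscillatory | point | all |
| oscillatory, $R\to0$ | circle $\mathcal L$ | those with $[a]\notin\mathcal L$ |
| oscillatory, $R\not\to0$, $\int\lvert\kappa\rvert R<\infty$ | circle | none |
| oscillatory, $\int\lvert\kappa\rvert R=\infty$ | point | none |

**Theorem C (monotone polarizations).** *Let $|q|$ be nonintegrable and monotone near $0$. Then the limit set of every Darboux or Calapso transform is a point or a single circle. If (E) is oscillatory, $[C]$ has a limit circle $\mathcal L$, and the limit set of $\hat c_a$ is the curvature circle at $0$ exactly when $[a]\in\mathcal L$.*

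**Corollary 1 (poles of every higher order).** *Let $q=t^{-k}q_0(t)$, where $k>2$ is real, $q_0$ is smooth on $[0,b]$ and $q_0(0)\ne0$.*

* *If $\lambda q<0$, then $[C]$ converges and every $\hat c_a$ tends to $[c(0)]$.*
* *If $\lambda q>0$, then $[C]$ has a limit circle $\mathcal L$, and its distance from $\mathcal L$ is $O(t^{1+k/2})$. For $[a]\notin\mathcal L$ we have $\operatorname{dist}(\hat c_a(t),[c(t)])\asymp t^{k/2}$. For $[a]\in\mathcal L$, the limit set of $\hat c_a$ is the curvature circle at $0$.*

The next corollary gives the exact range of Fuchs's conclusion for first order poles.

**Corollary 2.** *All Darboux transforms, for all $\lambda\ne0$, converge to $[c(0)]$ if and only if*
$$\int|q|=\infty\qquad\text{and}\qquad\int_0^t\tau^2|q(\tau)|\,d\tau=o(t).$$

**Theorem D (sharpness).** *Take $\lambda=2$.*

1. *On every curve of finite type, each of the last three rows of the table occurs for some $q=t^{-4}+O(t^{-3})$.*
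2. *On every curve there is a monotone $q\asymp t^{-2}$ for which no Darboux transform converges.*
3. *Every nonempty compact connected $X\subset S^n$ is the limit set of the Calapso transform for some smooth immersion of $[0,1]$ and some polarization on $(0,1]$.*

### Classical antecedents

The function $2V$ is Ahlfors' Schwarzian of $[C]$. Theorem B(1) is a variant of the extension theorem of Chuaqui and Gevirtz [2]; we include a proof because its main identity is needed for Theorem A. For $n=2$, Theorem B(2,3) is a geometric form of the Weyl–Sims theory [10, 12] for the potential $V-i\kappa/2$; see also [3]. In general dimension we use nested spheres, in the spirit of the Tait–Kneser theorem [7].

The energy in Section 6 adapts the Sonin–Pólya argument. The scalar examples behind D(1) and D(2) are of classical types: Wigner–von Neumann resonance, and the step functions used in the Armellini–Tonelli–Sansone problem. See [8] for the scalar theory.

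## 2. Two changes of variables

We repeatedly use a standard consequence of Gronwall's inequality.

> $(\ast)$ An invertible solution of $A'=A\Omega$ or $A'=\Omega A$, with $\Omega$ integrable, has an invertible limit at $0$. The error is $O(\int_0^t\|\Omega\|)$.

Here $\|\cdot\|$ is an auxiliary Euclidean norm.

### The moving frame

Put $T=\Gamma c'$, $\bar C=\Gamma\bar c$, $M_i=\Gamma N_i$, and $M_\xi=\sum\xi_iM_i$. The operator $c\wedge c'$ annihilates $c$ and the $N_i$, and sends $c'\mapsto-c$ and $\bar c\mapsto-c'$. Hence
$$C'=T,\quad T'=\bar C-2VC,\quad \bar C'=-2VT-M_\kappa,\quad M_i'=-\kappa_iC. \tag{1}$$

Write a constant vector as $a=hC-gT+f\bar C+M_\nu$, so that $f=-\langle a,C\rangle$. Then
$$f'=g,\quad g'=h-2Vf,\quad h'=-2Vg+\kappa\cdot\nu,\quad \nu'=\kappa f. \tag{2}$$
If $a$ is null, then
$$f,h\ge0,\qquad g^2+|\nu|^2=2fh. \tag{3}$$
In that case $f$ cannot vanish on an interval, since (2) and (3) would give $a=0$.

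For null $a$ put
$$w=(x,y)=(g/f,\nu/f)\in\mathbb R\times\mathbb R^{n-1},$$
with $w=\infty$ where $f=0$. Then $\hat c_a(t)=\sigma_t(w(t))$, where
$$\sigma_t(w)=\Big[\bar c-xc'+\sum y_iN_i+\tfrac12|w|^2c\Big],\qquad\sigma_t(\infty)=[c(t)].$$
The Möbius maps $\sigma_t$ converge to $\sigma_0$, so it suffices to study $w$. The map $\sigma_0$ sends the lines $y=\text{const}$ to the circles tangent to $[c]$ at $[c(0)]$. It sends $y=0$ to the curvature circle.

Where $f>0$, equations (2) and (3) give
$$x'=-2V+\tfrac12(|y|^2-x^2),\qquad y'=\kappa-xy, \tag{4}$$
$$(\sqrt f)''+\big(V-\tfrac14|y|^2\big)\sqrt f=0. \tag{5}$$

### Variation of constants

Give $\mathbb E=\mathrm{Sym}_2(\mathbb R)\oplus\mathbb R^{n-1}$ the Lorentzian quadratic form $|\nu|^2-4\det S$. For any vector $a$, define the symmetric matrix $S(t)$ by
$$f=u^{\mathsf T}Su,\qquad g=2u^{\mathsf T}Su',\qquad h=2u'^{\mathsf T}Su'. \tag{6}$$
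Since $\det(u,u')=1$, we have $4\det S=2fh-g^2$. So $H(t):a\mapsto(S(t),\nu(t))$ is an isometry onto $\mathbb E$. For null $a$, the matrix $S$ is positive semidefinite and $4\det S=|\nu|^2$.

Differentiating (6) and using (2) gives $u^{\mathsf T}S'u=u^{\mathsf T}S'u'=0$ and $2u'^{\mathsf T}S'u'=\kappa\cdot\nu$. With $u^\perp=(-u_2,u_1)^{\mathsf T}$, this says
$$S'=\tfrac12(\kappa\cdot\nu)\,u^\perp u^{\perp\mathsf T}. \tag{7}$$
Put $U=(\frac12u^\perp u^{\perp\mathsf T},0)$ and $\hat\kappa=(0,\kappa)$. Then $HC=U$, $HM_\kappa=\hat\kappa$ and $\|U\|\asymp R$. Equation (7) and $\nu'=\kappa f$ become
$$H'=(\hat\kappa\wedge U)\,H=H\,(M_\kappa\wedge C). \tag{8}$$
By $(\ast)$, if $\int|\kappa|R<\infty$, then $H$ converges to an isometry $H_0$. We then write $H_0a=(S_0,\nu_0)$.

## 3. Two scalar lemmas

Since $(\arg u)'=1/R$, equation (E) is nonoscillatory exactly when $u/|u|$ converges. Otherwise $u$ winds around the origin infinitely often. If $P<0$, then $V$ is bounded above, and (E) is nonoscillatory by Sturm comparison.

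**Lemma 1.** *Let $V,\tilde V$ be locally piecewise continuous, with $\int|\tilde V-V|R<\infty$. The equation with potential $\tilde V$ has a fundamental vector with $\tilde u=Au$, $\tilde u'=Au'$ and $A(t)\to\mathrm{id}$. In particular $\tilde R/R\to1$, and one equation is oscillatory if and only if the other is.*

*Proof.* It suffices to solve $A'=(V-\tilde V)A\,u\,u^{\perp\mathsf T}$. Apply $(\ast)$, and multiply $A$ on the left by the inverse of its limit. ∎

**Lemma 2.** *Let $V=p+P$, where $p$ is any bounded continuous function, $P>0$ and $\int P=\infty$. If (E) is nonoscillatory, every nonzero solution $v$ satisfies $v'/v\to+\infty$. In particular $R$ is bounded.*

*Proof.* Near $0$, the function $z=2v'/v$ satisfies $z'=-2V-z^2/2$. With $B=2\sup|p|$,
$$(\arctan z)'\le B-\frac{2P}{1+z^2}.$$
So $\arctan z-Bt$ is monotone and bounded. Hence $z$ has a limit in $[-\infty,\infty]$, and $P/(1+z^2)$ is integrable near $0$. The limit must therefore be infinite. Then $z'\le B-z^2/2<0$ near $0$, so the limit is $+\infty$. Thus $|v|$ is increasing near $0$, and hence bounded. ∎

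Together the lemmas give:

> $(\ast\ast)$ If $P>0$ and $\int P=\infty$, adding a bounded continuous function to $V$ does not affect oscillation.

## 4. Proof of Theorem B

**(1)** Let $v$ be a solution of (E) that is positive on $(0,\delta]$. Put $z=2v'/v$ and $D_a=g-zf$. For null $a$, equations (2) and (3) give
$$D_a'=h-zg+\tfrac12z^2f\ge0,\qquad 2fD_a'=D_a^2+|\nu|^2. \tag{9}$$

Choose a null $a$ with $D_a(\delta)<0$. Then $D_a<0$ on $(0,\delta]$. Hence $f>0$ there, because $f=0$ implies $g=0$. By (9), $(-1/D_a)'\ge1/(2f)$, so
$$\int_0^\delta\frac{dt}f\le\frac2{|D_a(\delta)|}.$$
Now $C/f$ is the Euclidean lift of the stereographic projection of $[C]$ from $[a]$, and its speed is $1/f$. The projected curve has finite length, so it converges.

**(2)** We have $[C]=[H^{-1}U]$ and $H\to H_0$. The point $[U]$ runs infinitely often around the circle $\Sigma$ of null lines in $\mathrm{Sym}_2(\mathbb R)\oplus0$. So the limit set is
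$$\mathcal L=H_0^{-1}\Sigma=\{[a]:\nu_0=0\}. \tag{10}$$
The distance estimate is the error term in $(\ast)$.

**(3)** Suppose $\int|\kappa|\,\|C\|<\infty$. Then the $M_i$ are bounded by (1), so $M_\kappa\wedge C$ is integrable. By (8), $H$ has an invertible limit. Hence $R\asymp\|HC\|\asymp\|C\|$, contrary to hypothesis. Thus $\int|\kappa|\,\|C\|=\infty$.

By finite type, there are a constant unit vector $\eta$ and $\delta>0$ with $\kappa\cdot\eta\ge|\kappa|/2$ on $(0,\delta]$. Consider the closed balls
$$\mathcal B_t=\{[a]:\langle a,M_\eta(t)\rangle\ge0\}.$$
Since $\langle a,M_\eta\rangle'=(\kappa\cdot\eta)f\ge0$, we have $[C(s)]\in\mathcal B_s\subset\mathcal B_t$ for $s\le t\le\delta$.

Fix a future unit timelike vector $\tau$. In the round metric it defines, $\mathcal B_t$ has radius $\operatorname{arccot}r(t)$, where $r=-\langle M_\eta,\tau\rangle$. We have $r'=(\kappa\cdot\eta)\langle C,\tau\rangle$ and $-\langle C,\tau\rangle\asymp\|C\|$, so $r\to+\infty$. The balls shrink to a point, and $[C]$ converges. ∎

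## 5. Proof of Theorem A

Fix a null vector $a$.

### The nonoscillatory case

We must show that $w\to\infty$. Keep $z$, $\delta$ and $D_a$ from Section 4.

*Suppose $P<0$.* Between two zeros of $f$ in $(0,\delta]$, the monotone function $D_a$ would vanish. Then $f'=zf$, so $f\equiv0$ there, which is impossible. Thus $f>0$ near $0$. By (4),
$$(\arctan x)'\ge\frac{2|P|}{1+x^2}-\text{const}.$$
As in Lemma 2, $x$ has a limit in $[-\infty,\infty]$ and $|P|/(1+x^2)$ is integrable near $0$. Hence $|x|\to\infty$.

*Suppose $P>0$.* By Lemma 2, $R$ is bounded and $|u'|/|u|\to\infty$. In particular $H\to H_0$.

Let $e=\lim u/|u|$. If $\xi\cdot e>0$, the solution $\xi\cdot u$ is positive near $0$, so $\xi\cdot u'>0$ near $0$ by Lemma 2. Thus every limit point $e'$ of $u'/|u'|$ satisfies $\xi\cdot e'\ge0$ whenever $\xi\cdot e>0$. This forces $u'/|u'|\to e$.

If $S_0e\ne0$, then $e^{\mathsf T}S_0e>0$, and
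$$x=\frac{2u^{\mathsf T}Su'}{u^{\mathsf T}Su}\sim\frac{2|u'|}{|u|}\to\infty.$$

If $S_0e=0$, then $\nu_0=0$ and $S_0$ is a multiple of $e^\perp e^{\perp\mathsf T}$. So $[a]=\lim[C(s)]$. Put $a_s=C(s)/\|C(s)\|$. Then $D_{a_s}(s)=0$, so $D_{a_s}\ge0$ on $[s,\delta]$ by (9). Since $D_a$ is linear in $a$, letting $s\to0$ gives $D_a\ge0$ on $(0,\delta]$. At each such time, either $w=\infty$ or $x\ge z$. As $z\to+\infty$, we get $w\to\infty$. This proves (1).

### The oscillatory case

Now $P>0$. By (5) and $(\ast\ast)$:

> $(\dagger)$ There is no interval $(0,\delta]$ on which $f>0$ and $y$ is bounded.

In particular, $\infty$ is always a limit point of $w$.

If $f$ is bounded, then $\nu'=\kappa f$ shows that $\nu$ has a limit $\nu_0$. So the following four cases are exhaustive. Put $B=\sup|\kappa|$.

**Case I: $f$ is unbounded. Then $0$ is a limit point of $w$.**

Let $F(t)=\max_{[t,b]}f$, so $F\to\infty$. For $t<\varepsilon$ we have $|\nu(t)|\le|\nu(\varepsilon)|+B\varepsilon F(t)$. Hence $\nu=o(F)$. So $y\to0$ along the closed set $Z=\{f=F\}$, which accumulates at $0$.

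By $(\dagger)$, $Z$ contains no interval $(0,\delta]$. Its complement therefore has components $(t_1,t_2)$ arbitrarily close to $0$, with endpoints in $Z$. On such a component $F$ is constant, so $t_2$ is a local maximum of $f$. Thus $x(t_2)=0$, which proves the claim.

**Case II: $f\to0$ and $\nu_0=0$. Then $0$ is a limit point of $w$.**

Let $F(t)=\max_{(0,t]}f>0$. Then $|\nu(t)|\le BtF(t)$. Again $Z=\{f=F\}$ accumulates at $0$, and $y\to0$ along it. The argument of Case I applies, now with $t_1$ as the local maximum.

**Case III: $\ell=\limsup f\in(0,\infty)$. Then $(0,\nu_0/\ell)$ is a limit point of $w$.**

By $(\dagger)$, $\liminf f=0$. So $f$ has local maxima $t_j\to0$ with $f(t_j)\to\ell$. At these points $x=0$ and $y\to\nu_0/\ell$.

**Case IV: $f\to0$ and $\nu_0\ne0$. Then $w\to\infty$ and $R\to0$.**

The first claim follows from $|y|=|\nu|/f$. Near $0$, the matrix $S$ is positive definite, with least eigenvalue at least $\det S/\operatorname{tr}S$. Thus (6) gives
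$$R\le\frac{4f\operatorname{tr}S}{|\nu|^2}. \tag{11}$$
By (7) and (11),
$$|(\operatorname{tr}S)'|\le\tfrac12B|\nu|R\le\frac{2Bf}{|\nu|}\operatorname{tr}S.$$
So $\operatorname{tr}S$ is bounded, and (11) gives $R\to0$.

**Conclusion.** If $R\not\to0$, Case IV cannot occur. Then $w$ has a finite limit point as well as the limit point $\infty$. This proves (3).

If $R\to0$, then Theorem B(2) applies, $S$ is bounded, and $f\to0$ for every $a$. By (10), we are in Case IV when $[a]\notin\mathcal L$ and in Case II when $[a]\in\mathcal L$. Assertion (2) and the last sentence of the theorem now follow from the next lemma.

**Lemma 3.** *In the oscillatory case, if $(x_0,y_0)$ is a limit point of $w$, then so is every point of $\mathbb R\times\{y_0\}$.*

*Proof.* Let $t_j\to0$ with $w(t_j)\to(x_0,y_0)$, and fix $r>|x_0|$. For large $j$, let $[\alpha_j,\beta_j]\ni t_j$ be the maximal interval on which $|x|\le r$ and $|y-y_0|\le1$. Since $\infty$ is a limit point, $\alpha_j>0$ and $\beta_j\to0$.

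On these intervals, (4) and $P>0$ give $|y'|\le\text{const}$ and $x'\le\text{const}$, uniformly in $j$. So $y\to y_0$ uniformly on them, and for large $j$ we have $|x|=r$ at both endpoints. Moreover
$$x(\alpha_j)\ge x(t_j)-o(1),\qquad x(\beta_j)\le x(t_j)+o(1).$$
This forces $x(\alpha_j)=r$ and $x(\beta_j)=-r$. Hence $[-r,r]\times\{y_0\}$ consists of limit points. ∎

This completes the proof of Theorem A.

## 6. Monotone polarizations and poles

**Proof of Theorem C.** By A(1) and B(1), we may assume that (E) is oscillatory. On some $(0,\delta]$ we then have $P\ge1$ and $P'\le0$, and $P\to\infty$.

For null $a$ put $J=f+h/(2P)$. By (2) and (3),
$$J'=\frac{\kappa\cdot\nu-2pg}{2P}-\frac{hP'}{2P^2},\qquad g^2+|\nu|^2\le PJ^2.$$
Hence $J'\ge-BJ$ for some constant $B$. So $J$ has a finite limit $\ell\ge0$, and
$$f(s)\le J(s)\le e^{B\delta}J(t)\qquad(0<s\le t\le\delta). \tag{12}$$

The same computation applies to $(u_i^2,2u_iu_i',2u_i'^2,0)$, which solves (2) and (3) with $\kappa=0$. So $R$ is bounded, and B(2) gives the limit circle $\mathcal L$.

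Suppose $t_j\to0$ and $w(t_j)$ tends to a finite point $(x_0,y_0)$. Then
$$J/f=1+|w|^2/(4P)\to1\quad\text{along }t_j.$$
If $\nu_0\ne0$, the relation $\nu=fy$ gives $\ell>0$ and $y_0=\nu_0/\ell\neq0$. If $\nu_0=0$, then (12) gives $|\nu(t)|=O(tJ(t))$, so $y_0=0$.

In both cases $y_0$ is determined by $a$. By Lemma 3, the limit set is a point or one circle. If $\nu_0=0$, a finite limit point exists by Case II or III. So the limit set is the curvature circle exactly when $\nu_0=0$, that is, when $[a]\in\mathcal L$. ∎

**Proof of Corollary 1.** For $P<0$, use A(1) and B(1).

For $P>0$, put $\rho=P^{-1/4}$ and choose $\theta$ with $\theta'=P^{1/2}$. The Liouville–Green vector $\rho(\cos\theta,\sin\theta)$ has Wronskian $1$ and solves the equation with potential $P-\rho''/\rho$. That equation is oscillatory, since $\int\sqrt P=\infty$. Also
$$|p+\rho''/\rho|\,\rho^2=O(t^{k/2-2})$$
is integrable. By Lemma 1, (E) is oscillatory, $R\asymp t^{k/2}$ and $|u'|=O(t^{-k/4})$.

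Since $|q|$ is monotone near $0$, Theorems B and C give everything except the rate for $\hat c_a$. If $[a]\notin\mathcal L$, then $S_0$ is positive definite. So $f\asymp t^{k/2}$, $g=O(1)$ and $|\nu|\asymp1$. Therefore
$$\operatorname{dist}(\hat c_a(t),[c(t)])\asymp|w|^{-1}\asymp t^{k/2}.\qquad∎$$

The limit sets found in [4] follow in the same way. At a first order pole, (E) is nonoscillatory by comparison with the potential $1/(4t^2)$. For $q=t^{-2}$ and $\lambda>0$, Lemma 1 reduces (E) to Euler's equation. That equation is oscillatory exactly when $\lambda>\frac12$, and then $R\asymp t$.

**Proof of Corollary 2.** By Theorem A and the remark preceding it, the convergence statement holds exactly when $\int|q|=\infty$ and (E) is nonoscillatory for every $\lambda$ with $\lambda q>0$. By $(\ast\ast)$ we may drop $p$.

The substitution $u(t)=t\,v(s)$, $s=1/t$, gives $v''+Wv=0$ with $W(s)=s^{-4}P(1/s)$. Hille's theorem [9] states that, for $W\ge0$, this equation is nonoscillatory at infinity if
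$$\omega:=\limsup_{s\to\infty}\,s\int_s^\infty W<\tfrac14,$$
and oscillatory if $1<\omega\le\infty$. Here
$$\omega=\frac{|\lambda|}2\limsup_{t\to0}\frac1t\int_0^t\tau^2|q(\tau)|\,d\tau.$$
So nonoscillation for all $\lambda$ is equivalent to the vanishing of this limit superior. ∎

## 7. Proof of Theorem D

Throughout, $\lambda=2$, so $V=p+q$.

### Part (1)

Let $c$ have type $m$, and let $\gamma>0$. Define $v=e^{\varphi}\cos s$, where $\varphi'=2\gamma\cos^2s/s$. Then $v''+Wv=0$, with
$$W=1+\frac{4\gamma\sin2s}{s}+\frac{2\gamma\cos^2s-4\gamma^2\cos^4s}{s^2}.$$
As $s\to\infty$, we have $e^\varphi\asymp s^\gamma$ and $N:=v^2+v'^2\asymp s^{2\gamma}$.

Let $\tilde v$ be a second solution with Wronskian $1$, and put $\beta=(v\tilde v+v'\tilde v')/N$. Then
$$\beta'=(1-W)\frac{v^2-v'^2}{N^2}=O(s^{-1-2\gamma}).$$
So $\beta$ is bounded, and $\tilde v^2+\tilde v'^2=\beta^2N+1/N=O(s^{2\gamma})$.

Choose a positive $q$ equal to $t^{-4}W(1/t)-p(t)$ near $0$. Then $q=t^{-4}+O(t^{-3})$. Near $0$, equation (E) has the solutions $t\,v(1/t)$ and $t\,\tilde v(1/t)$. It is oscillatory, and
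$$t^{2-2\gamma}\cos^2(1/t)\lesssim R\lesssim t^{2-2\gamma}.$$
Thus $R\to0$ exactly when $\gamma<1$. Since $|\kappa|\asymp t^m$, we have $\int|\kappa|R<\infty$ exactly when $\gamma<(m+3)/2$. The last three rows of the table therefore occur for
$$\gamma<1,\qquad 1\le\gamma<\tfrac{m+3}2,\qquad\gamma\ge\tfrac{m+3}2,$$
respectively.

### Part (2)

Let $t_j=2\pi2^{-j}$, and let $V_0=4^j$ on $(t_{j+1},t_j]$. A fundamental vector for $V_0$ is given on these intervals by
$$(-1)^j\big(\cos(2^j(t-t_j)),\ 2^{-j}\sin(2^j(t-t_j))\big).$$
It is bounded, oscillates, and has length $1$ at each $t_j$.

Smooth the jumps to obtain a monotone $q\asymp t^{-2}$ with $\int|q-V_0|<\infty$. By Lemma 1, (E) is oscillatory and $R\not\to0$. Now apply A(3).

### Part (3)

**Reductions.** It suffices to find a smooth $\kappa$ on $[0,1]$, a smooth $V>0$ on $(0,1]$, and a frame solving (1) for which $[C]$ has a Möbius image of $X$ as its limit set. Indeed, take the curve with $p=0$ and this $\kappa$, put $q=V$, and move the curve by a suitable Möbius map.

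We may also allow $V$ to be a positive step function whose jumps accumulate only at $0$. To see this, choose a smooth $\tilde V>0$ with $\int|\tilde V-V|\,\|C\wedge T\|<\infty$. A frame for $\tilde V$ is obtained by applying to the old frame a Lorentz solution of $A'=2(\tilde V-V)A(C\wedge T)$. This solution converges by $(\ast)$.

Identify $\mathbb R^{n+1,1}$ with $\mathbb E$, and let $G$ be the identity component of the Lorentz group. With $\Phi=H^{-1}$, equation (8) reads
$$\Phi'=-\Phi\,(\hat\kappa\wedge U),\qquad [C]=[\Phi U]\in\Phi\Sigma.$$
We will make the circles $\Phi\Sigma$ shrink while moving along $X$.

**Step 1: a model path.** There is a continuous $\zeta:[0,\infty)\to S^n$ whose limit set at infinity is $X$. At stage $j$, let it travel through a finite $1/j$-net of $X$, staying in the connected open $1/j$-neighbourhood of $X$. Contracting $\Sigma$ to a point by dilations, and then applying rotations, gives a continuous $\Psi_0:[0,\infty)\to G$ with $\Psi_0(s)\Sigma$ within $o(1)$ of $\zeta(s)$.

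Consider the elements
$$Y=(0,\xi)\wedge(ee^{\mathsf T},0),\qquad\xi\in\mathbb R^{n-1},\quad e\in\mathbb R^2,\ |e|=1.$$
They span $\mathbb R^{n-1}\wedge\mathrm{Sym}_2(\mathbb R)$. Brackets of elements of this space span $\Lambda^2\mathbb R^{n-1}\oplus\Lambda^2\mathrm{Sym}_2(\mathbb R)$. So the $Y$ generate the Lie algebra of $G$.

By the Chow–Rashevskii theorem (see [11]), any two points of a connected open subset of $G$ can be joined inside it by finitely many integral curves of these left-invariant fields. Apply this to successively finer pieces of $\Psi_0$. We obtain a path
$$\Psi(j+s)=\Psi(j)\exp(sY_j),\qquad 0\le s\le1,\quad j=0,1,\dots,$$
with $Y_j=(0,\xi_j)\wedge(e_je_j^{\mathsf T},0)$. Its circles $\Psi(s)\Sigma$ have diameters tending to $0$ and accumulate exactly on $X$.

**Step 2: transfer matrices.** *On any compact interval of positive length, every element of $SL_2(\mathbb R)$ is the transfer matrix of (E) for some positive step function $V$.*

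A step $V=\omega^2$ of length $\phi/\omega$ has transfer matrix
$$\Delta_\omega^{-1}\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix}\Delta_\omega,\qquad\Delta_\omega=\operatorname{diag}(\omega^{1/2},\omega^{-1/2}).$$
The product of the matrices for $(\omega_1,\pi/2)$ and $(\omega_2,3\pi/2)$ is $\operatorname{diag}(\omega_2/\omega_1,\omega_1/\omega_2)$. So every positive diagonal element can be realized in arbitrarily short time. Conjugating a step with large $\omega$ by $\Delta_\omega$ shows the same for rotations. By the singular value decomposition, it holds for all of $SL_2(\mathbb R)$. Fill the remaining time with one step having $\phi=2\pi$.

**Step 3: following the model path.** Let $t_j=4^{-j}$ and $I_j=[t_j/2,t_j]$. Choose smooth $\chi_j\ge0$ of integral $1$, supported in the interior of $I_j$. The solution of
$$\Phi_*'=-\Phi_*\sum_j\chi_jY_j,\qquad\Phi_*(1)=\Psi(0),$$
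traces the path $\Psi$ as $t\downarrow0$.

Let $L_j>0$ be numbers to be chosen. Put $V=1$ on each $I_j$. By Step 2, we can choose $V$ in the gaps so that, on $I_j$,
$$u^\perp=L_j\cos(t-t_j)\,e_j+L_j^{-1}\sin(t-t_j)\,e_j^\perp.$$
Put $\kappa=0$ in the gaps, and
$$\kappa=\frac{2\chi_j\,\xi_j}{L_j^2\cos^2(t-t_j)}\quad\text{on }I_j.$$
For fixed $j$, as $L_j\to\infty$, we have $\kappa\to0$ in $C^\infty(I_j)$ and $\hat\kappa\wedge U\to\chi_jY_j$ uniformly on $I_j$. Since $\Phi_*$ does not depend on the $L_j$, we can choose them so that
$$\|\kappa\|_{C^j(I_j)}\le2^{-j},\qquad\int_{I_j}\big\|\Phi_*(\chi_jY_j-\hat\kappa\wedge U)\Phi_*^{-1}\big\|\le2^{-j}.$$

The first bound makes $\kappa$ smooth on $[0,1]$. The second shows that $A=\Phi\Phi_*^{-1}$ has $A^{-1}A'$ integrable. By $(\ast)$, $A$ converges to a Lorentz map $A_0$. The curve $[\Phi_*U]$ lies on the circles $\Phi_*\Sigma$, so its limit set is $X$. Hence $[C]=[A\Phi_*U]$ has limit set $A_0X$. ∎
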